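\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Multiple ergodic averages over the friable integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cs}{\mathcal{C}_s}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Avg}{\mathrm{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $S(x,y)$ be the set of integers up to $x$ with no prime factor exceeding $y$. We prove that if $y=(\log x)^K$ with any $K>1$, then the averages
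$$ \E_{n\in S(x,y)}\ g_1(n)f_1\cdots g_\ell(n)f_\ell $$
converge in $L^2$ for all bounded functions $f_i$ and all polynomial sequences $g_i$ in a nilpotent group of measure-preserving transformations. The range of $K$ is optimal, and we determine all the functions $y(x)\to\infty$ for which convergence holds. We also obtain the polynomial Szemer\'edi theorem with differences in any fixed translate of the friable integers. The sets in question can have as few as $x^\eps$ elements and are not Gowers uniform. The proof replaces a single prime factor of $n$ by its Cram\'er model, and then merges the other prime factors into the new variable, using an equidistribution theorem for multiple correlation sequences to coprime moduli and the Park--Pham theorem.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{system} is a probability space $(X,\mu)$ on which a nilpotent group $G$ acts by measure-preserving transformations. We write $gf\coloneqq f\circ g^{-1}$ for $g\in G$. A \emph{polynomial sequence} in $G$ is a map of the form
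\begin{equation}\label{poly}
 g(n)=T_1^{P_1(n)}\cdots T_m^{P_m(n)},\qquad T_t\in G,\quad P_t\in\Z[n].
\end{equation}
Given polynomial sequences $g_1,\dots,g_\ell$, functions $f_1,\dots,f_\ell\in L^\infty(X)$ and a finite non-empty set $S\subset\Z$, we form the multiple ergodic average
$$ \Avg_S\coloneqq \E_{n\in S}\prod_{i=1}^{\ell} g_i(n)f_i $$
(our notation is collected in Section \ref{notation-sec}). The case $g_i(n)=T^{in}$, which corresponds to arithmetic progressions, already contains the main difficulties.

\subsection{Averages over the integers and the primes}

When $S$ is an interval, both convergence and recurrence are known in this generality.

\begin{theorem}[Averages over the integers]\label{integer-thm}
Let $g_1,\dots,g_\ell$ be polynomial sequences in a system.
\begin{itemize}
\item[(i)] (Walsh \cite{walsh}) For all $f_1,\dots,f_\ell\in L^\infty(X)$, the averages $\Avg_{[N]}$ converge in $L^2(X)$.
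\item[(ii)] (Leibman \cite{leibman-rec}) If all the exponent polynomials vanish at $0$, and $\mu(A)>0$, then
$$\liminf_{N\to\infty}\E_{n\in[N]}\,\mu(A\cap g_1(n)A\cap\dots\cap g_\ell(n)A)>0.$$
\end{itemize}
\end{theorem}

Part (i) extends theorems of Host--Kra \cite{hk} and Tao \cite{tao}, and part (ii) extends the polynomial Szemer\'edi theorem of Bergelson--Leibman \cite{bl}.

For commuting transformations, convergence over the primes and recurrence over the shifted primes were established by Frantzikinakis--Host--Kra \cite{fhk}, following the case of a single transformation due to Wooley--Ziegler \cite{wz}. Frantzikinakis and Host \cite{fh} treated sets of positive density defined by multiplicative functions. These proofs compare the set $S$ with a structured model in a Gowers norm $U^k$, where $k$ grows with the complexity of the average.

\subsection{Distribution of the friable integers}

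An integer is \emph{$y$-friable} (or \emph{$y$-smooth}) if none of its prime factors exceeds $y$. Let $S(x,y)$ be the set of $y$-friable integers in $[1,x]$, let $\Psi(x,y)$ be its cardinality, and put
$$ \alpha=\alpha(x,y)\coloneqq\max\Big(0,\,1-\frac{\log\log x}{\log y}\Big). $$
Then $\Psi(x,y)=x^{\alpha+o(1)}$. In particular, for $y=(\log x)^K$ with $K>1$ the set $S(x,y)$ has $x^{1-1/K+o(1)}$ elements.

In this sparse range, exponential sums have been studied in depth. Harper \cite{harper} proved minor arc estimates for $y\geq(\log x)^3$, and Drappeau--Shao \cite{ds} estimated Weyl sums when $K$ is large in terms of the degree; see also \cite{dshp}. The closest result to ours is due to Matthiesen and Wang \cite{mw}, who showed that suitably normalized friable integers are orthogonal to nilsequences when $K$ is sufficiently large. Their application to linear equations requires $y>x^{1/\sqrt{\log_9x}}$, where $\log_9$ is the ninefold iterated logarithm. The case $y=x^{c}$ had been treated by Lachand \cite{lachand}.

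For fixed $K$, however large, the comparison in Gowers norms cannot handle all multiple ergodic averages, because a set of $x^{1-1/K+o(1)}$ integers has unbounded normalized $U^k$ norm once $k$ is large (see Subsection \ref{gowers-remark}). We know of no earlier convergence theorem for multiple averages in this range, even for $T^nf_1\cdot T^{2n}f_2$.

\subsection{Averages over the friable integers}

We decide for which $y$ Walsh's theorem holds over $S(x,y)$, and prove the accompanying recurrence theorem.

\begin{theorem}[Main theorem]\label{main-thm}
Let $y=y(x)$ satisfy $2\leq y\leq x$ and $y\to\infty$ as $x\to\infty$.
\begin{itemize}
\item[(i)] (Convergence) The averages $\Avg_{S(x,y)}$ converge in $L^2(X)$ for all systems, all polynomial sequences and all bounded functions if and only if $\alpha(x,y)$ tends to a positive limit.
\item[(ii)] (The limit) In that case, the limit equals that of $\Avg_{[N]}$ provided that either $\alpha(x,y)\to1$, or the averages along all infinite arithmetic progressions have the same limit.
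\item[(iii)] (Recurrence) Suppose that $\liminf\alpha(x,y)>0$. Under the hypotheses of Theorem \ref{integer-thm}(ii), for every $h\in\Z$ one has
$$\liminf_{x\to\infty}\E_{n\in S(x,y)}\,\mu(A\cap g_1(n+h)A\cap\dots\cap g_\ell(n+h)A)>0.$$
\end{itemize}
\end{theorem}

Thus for $y=(\log x)^K$ convergence holds exactly when $K>1$, and this threshold does not move with the number of functions, the degrees or the nilpotency class. For example, if $T$ is weakly mixing, then part (ii) and Furstenberg's multiple weak mixing theorem (see \cite{pet}) give
$$ \E_{n\in S(x,(\log x)^{1+\eps})}\,T^nf_1\cdots T^{\ell n}f_\ell\longrightarrow\prod_{i=1}^\ell\int f_i\,d\mu \quad\text{in } L^2(X).$$
The theorem can also be phrased in terms of a single set of integers.

\begin{corollary}\label{main-cor}
Let $K>1$, and let $F_K$ be the set of $n\geq2$ that are $(\log n)^K$-friable. Then the averages $\Avg_{F_K\cap[1,x]}$ always converge in $L^2(X)$. Moreover, let $E\subset\Z^m$ have positive upper Banach density, let $P_1,\dots,P_\ell\in\Z[n]^m$ vanish at $0$, and let $h\in\Z$. Then $E$ contains a configuration
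$$ v,\quad v+P_1(n+h),\quad\dots,\quad v+P_\ell(n+h) $$
for all $n$ in a subset of $F_K$ of positive lower relative density.
\end{corollary}

\subsection{Methods of proof}

By duality, we have to evaluate $\E_{n\in S(x,y)}D(n)$ uniformly over multiple correlation sequences $D$ of a given complexity. This class is invariant under dilations. We may therefore freeze some prime factors of $n$, and change the distribution of the remaining ones in any way that the class cannot detect. We make a long chain of such changes.

The first change uses Hildebrand's device \cite{hildebrand} of writing $n=mp$ with the weight $\log p$. By the Gowers uniformity of the primes \cite{gt-linear,gt-mobius,gtz}, we can replace $p$ by an integer $b$ which ranges over a progression. At this point $b$ may be only polylogarithmic in $x$.

Each later change moves a factor $q$ of $m$ into the free variable, replacing $qb$ by a variable which ranges over an interval $q$ times as long. This is legitimate if a certain correlation sequence has about the same mean on the multiples of $q$ as on all integers. Proposition \ref{coprime-prop} says that, on an interval of length $N$, this fails for only boundedly many pairwise coprime $q\leq N^\eta$. Here $\eta>0$ depends on the complexity. The free variable thus grows from length $N$ to about $N^{1+\eta}$ at each step, and $O(\log\log x)$ steps exhaust $m$. The complexity affects only the number of steps, which is why it does not affect the range of $K$.

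Two difficulties remain. First, the initial factors $q$ may be as large as $b$ or larger. For these we extend Proposition \ref{coprime-prop} to almost all prime moduli up to $N^{1-\theta}$. Second, when $K<2$ two typical friable integers have many prime factors in common, so it is not obvious that a family with few pairwise coprime members is small. We deduce this from the theorem of Park and Pham \cite{pp}.

Several ingredients have precedents. Lemma \ref{pet-lem} is the PET induction of Bergelson \cite{pet} and Leibman \cite{leibman-rec}, run with a weight as in \cite{fhk}. Proposition \ref{coprime-prop} is similar in spirit to the Bessel inequalities of Tao and Ziegler \cite{tz}. For the small primes we telescope through a chain of sieve models with errors that are polynomially small in the sieving parameter, as is done for Cram\'er models by Krause, Mousavi, Tao and Ter\"av\"ainen \cite[\S5]{kmtt}. We use no estimates for exponential sums or character sums over friable integers.

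\section{Notation}\label{notation-sec}

\subsection{General and asymptotic notation}

For real $N\geq1$ we put $[N]\coloneqq\Z\cap[1,N]$, and $n\sim N$ means $N/2<n\leq N$. The mean over a finite set $S$ is written $\E_{n\in S}$, and $e(\theta)\coloneqq e^{2\pi i\theta}$. Both $A\lesssim B$ and $A=O(B)$ mean $|A|\leq CB$. The constant $C$ may always depend on the parameters $s$ and $\beta$ introduced below; other dependencies are shown by subscripts.

\subsection{Number theoretic notation}

The letter $p$ always denotes a prime, $\omega(n)$ is the number of distinct prime factors of $n$, and $\varphi$ is Euler's function. Given $w\geq2$, we put
$$ W\coloneqq\prod_{p\leq w}p,\qquad S_w(x,y)\coloneqq\{n\in S(x,y)\colon (n,W)=1\}. $$
The \emph{saddle point} $\sigma=\sigma(x,y)>0$ is defined by
\begin{equation}\label{saddle}
 \sum_{p\leq y}\frac{\log p}{p^\sigma-1}=\log x .
\end{equation}
We use three known facts, in which $o(1)$ refers to $y\to\infty$ and is uniform in $x\geq y$. The first is that $\sigma=\alpha+o(1)$; see \cite[Theorem 2]{ht}. The other two are
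\begin{align}
 \Psi(x/d,y)&=(d^{-\alpha}+o(1))\Psi(x,y) &&\text{for each fixed real } d\geq1,\label{ratio}\\
 \Psi(x/d,y)&\lesssim d^{-\sigma}\Psi(x,y) &&\text{for all real } d\geq1 \text{ and } x\geq y\geq2.\label{upper}
\end{align}
The estimate \eqref{ratio} follows from \cite[Theorem 3]{ht} when $\log x/\log y\to\infty$, and from Dickman's theorem when this ratio is bounded. The bound \eqref{upper} is contained in \cite[Th\'eor\`eme 2.4]{bt}. By inclusion--exclusion, \eqref{ratio} gives, for fixed $d$ and $w$,
\begin{equation}\label{sifted}
 |S_w(x/d,y)|=\Big(d^{-\alpha}\prod_{p\leq w}(1-p^{-\alpha})+o(1)\Big)\Psi(x,y).
\end{equation}

\subsection{Correlation sequences}\label{corr-sec}

Let $s\geq2$. A \emph{filtration of degree $s$} on $G$ is a chain of subgroups $G=G_0\supset G_1\supset\cdots$ with $G_{s+1}=\{1\}$ and $[G_i,G_j]\subset G_{i+j}$. For $g\colon\Z\to G$ put $\partial_hg(n)\coloneqq g(n)^{-1}g(n+h)$. Let $\G_j$ be the set of $g$ such that $\partial_{h_1}\cdots\partial_{h_i}g$ takes values in $G_{i+j}$ for all $i\geq0$ and $h_1,\dots,h_i\in\Z$. By the Lazard--Leibman theorem (see \cite[\S3]{leibman-poly} and \cite[\S1.2]{zk}), the $\G_j$ are groups under pointwise multiplication, and $[\G_i,\G_j]\subset\G_{i+j}$. In particular they are normal in $\G_0$. Also $\G_{s+1}=\{1\}$, and
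\begin{equation}\label{shift}
 g(\cdot+h)\in g\,\G_{j+1}\qquad\text{for } g\in\G_j,\ h\in\Z .
\end{equation}

Let $\Cs$ be the class of all sequences
$$ D(n)=\int_X\prod_{i=1}^s g_i(n)f_i\,d\mu, $$
where the system and the filtration of degree $s$ are arbitrary, $g_i\in\G_0$, and $\|f_i\|_\infty\leq1$. If the exponents in \eqref{poly} have degree at most $d$, then $g\in\G_0$ for the filtration in which $G_i$, $i\geq1$, is the $\lceil i/d\rceil$-th term of the lower central series. So every correlation sequence that we need lies in some $\Cs$.

The class $\Cs$ contains the sequences $e(\theta n)$. It is closed under complex conjugation and under substitutions $n\mapsto an+b$ with $a,b\in\Z$. By passing to product systems, it is also closed under pointwise products.

\subsection{Gowers norms}

For $\phi\colon\Z\to\C$ put $\Delta_h\phi(n)\coloneqq\phi(n+h)\overline{\phi(n)}$. We use the normalization
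\begin{equation}\label{gowers}
 \|\phi\|_{U^{k+1}[N]}^{2^{k+1}}\coloneqq N^{-k-2}\sum_{h_1,\dots,h_k}\Big|\sum_n\Delta_{h_1}\cdots\Delta_{h_k}(\phi\ind{[N]})(n)\Big|^2,
\end{equation}
which agrees with the usual one up to factors bounded in terms of $k$.

\section{High-level proof of the main theorem}

In this section we derive Theorem \ref{main-thm} and Corollary \ref{main-cor} from the following finitary statement, whose proof occupies Sections \ref{ap-sec} and \ref{comparison-sec}.

\begin{theorem}[Comparison with a dense model]\label{comparison}
Let $s\geq2$ and $0<\beta<1/2$. There is a function $\kappa(w)$, tending to $0$ as $w\to\infty$, with the following property. Let $w$ be sufficiently large, and let $x$ be sufficiently large in terms of $s,\beta,w$. Then for all $2\leq y\leq x$ with $\alpha=\alpha(x,y)\geq2\beta$, all $r$ coprime to $W$ and all $D\in\Cs$,
$$ \Big|\varphi(W)\,\E_{n\in S_w(x,y)}\ind{n\equiv r\ (W)}D(n)-\frac Wx\sum_{\substack{j\in[x]\\ j\equiv r\ (W)}}\alpha\Big(\frac jx\Big)^{\alpha-1}D(j)\Big|\leq\kappa(w). $$
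\end{theorem}

We shall apply this to $S_w(x/a,y)$ for fixed $a$. Replacing $(x,y)$ by $(x/a,\min(y,x/a))$ changes $\alpha$ by only $o(1)$.

\medskip
\textbf{Convergence and the limit.} Suppose that $\alpha\to\alpha_0>0$. Normalize $\|f_i\|_\infty\leq1$ and put $U(n)\coloneqq\prod_ig_i(n)f_i$. Fix a large $w$. Each $n\in S(x,y)$ is uniquely of the form $an'$, with $a$ being $w$-friable and $n'\in S_w(x/a,y)$. By \eqref{sifted}, the proportion of $n$ with a given $a$ tends to
$$ \pi_w(a)\coloneqq a^{-\alpha_0}\prod_{p\leq w}(1-p^{-\alpha_0}), $$
and these numbers sum to $1$.

By Theorem \ref{integer-thm}(i), the mean of $U(aj)$ over $j\in[N]$ with $j\equiv r\ (W)$ has a limit $V_w(a,r)$ in $L^2$. By partial summation, the weighted mean in Theorem \ref{comparison} has the same limit. We apply that theorem to $D(n)=\int f_0U(an)\,d\mu$ and take the supremum over $\|f_0\|_\infty\leq1$. After averaging in $r$ and summing in $a$, we obtain
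$$ \limsup_{x\to\infty}\|\Avg_{S(x,y)}-B_w\|_{L^1}\leq\kappa(w),\qquad B_w\coloneqq\sum_a\pi_w(a)\,\E_{r\in(\Z/W\Z)^\times}V_w(a,r). $$
Since $\kappa(w)\to0$, the averages are Cauchy in $L^1$. They are bounded, so they converge in $L^2$, and their limit is $\lim_wB_w$.

If $\alpha_0=1$, the same factorization applied to $[N]$ shows that every $B_w$ equals $\lim_N\Avg_{[N]}$. This is also clear if all the $V_w(a,r)$ equal that limit. We have proved part (ii), and sufficiency in part (i).

\medskip
\textbf{Necessity.} If convergence holds for circle rotations, then $\Theta_x(\theta)\coloneqq\E_{n\in S(x,y)}e(n\theta)$ has a limit $\Theta(\theta)$ for every $\theta$. By \eqref{ratio} we have $\Theta_x(1/2)=2^{1-\alpha}-1+o(1)$, so $\alpha$ converges. Suppose that $\alpha\to0$. Then \eqref{ratio} shows that any fixed $q$ divides a proportion $1-o(1)$ of $S(x,y)$, so $\Theta=1$ on the rationals. On the other hand $\int_0^1|\Theta_x|^2=1/\Psi(x,y)\to0$, so $\Theta=0$ almost everywhere. Hence $\Theta$ has no point of continuity. By Baire's theorem, this is impossible for a pointwise limit of a sequence of continuous functions.

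\medskip
\textbf{Recurrence.} Put $D(n)\coloneqq\mu(A\cap\bigcap_ig_i(n)A)$. We first claim that there is an integer $J$ such that
\begin{equation}\label{uniform-rec}
 \max_{j\in[J]}D(qj)\geq1/J\qquad\text{for all integers } q\geq1.
\end{equation}
This is a compactness argument of the kind used in \cite{bhmp}. Using a common list of elements $T_t$, write $g_i(n)=\prod_t\prod_{e=1}^dT_t^{c_{ite}n^e}$. Let $\Gamma$ be the free nilpotent group, of the same class as $G$, on generators $\gamma_{te}$. Put $\tilde g_i(j)\coloneqq\prod_t\prod_e\gamma_{te}^{c_{ite}j^e}$. For each $q$, let $\Gamma$ act on $X$ through $\gamma_{te}\mapsto T_t^{q^e}$, so that $\tilde g_i(j)$ acts as $g_i(qj)$. Coding points by their visits to $A$ gives a shift-invariant measure $\mu_q$ on $\{0,1\}^\Gamma$. If $C$ is the cylinder on which the identity coordinate is $1$, then
$$\mu_q(C)=\mu(A),\qquad \mu_q\Big(C\cap\bigcap_i\tilde g_i(j)C\Big)=D(qj).$$
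If \eqref{uniform-rec} failed for every $J$, a weak-$*$ limit of suitable $\mu_q$ would violate Theorem \ref{integer-thm}(ii). This proves the claim.

Any integer has at most $J$ representations as $qj$ with $j\in[J]$. Hence \eqref{uniform-rec} gives $\sum_{n\in S(x,y)}D(n)\geq J^{-2}\Psi(x/J,y)$ for $y\geq J$, which settles the case $h=0$ by \eqref{ratio}. In the same way,
\begin{equation}\label{uniform-rec-2}
 \liminf_{N\to\infty}\E_{j\in[N]}D(qj)\geq J^{-3}\qquad\text{for all integers } q\geq1 .
\end{equation}

Now let $h\neq0$. Choose $\beta$ with $0<2\beta<\liminf\alpha$, and then a large $w$ with $\kappa(w)\leq\beta J^{-3}$. Apply Theorem \ref{comparison} to $S_w(x/|h|,y)$, the sequence $n\mapsto D(|h|n+h)$, and the class $r=-h/|h|$. As $j$ runs through this class, $|h|j+h$ runs through consecutive multiples of $|h|W$. The weight in the model is at least $2\beta$, so by \eqref{uniform-rec-2} the model average is at least $2\beta J^{-3}-o(1)$. Since $D\geq0$, it follows that
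$$ \sum_{n\in S(x,y)}D(n+h)\geq(\beta J^{-3}-o(1))\frac{|S_w(x/|h|,y)|}{\varphi(W)} . $$
Part (iii) now follows from \eqref{sifted}.

\medskip
\textbf{Proof of Corollary \ref{main-cor}.} Let $y=(\log x)^K$, so that $F_K\cap[1,x]\subset S(x,y)$. By Theorem \ref{main-thm} and Furstenberg's correspondence principle, it is enough to show that $S(x,y)\setminus F_K$ has $o(\Psi(x,y))$ elements. Fix $0<\tau<1$. An element of this set that exceeds $\tau x$ has a prime factor in $((\log\tau x)^K,y]$. This interval has length $O_{\tau,K}(y/\log x)$, and $y/\log x=y^{1-1/K}$. By the Brun--Titchmarsh inequality it contains $O_{\tau,K}(y/(\log x\log y))$ primes. By \eqref{saddle} we have $y^{-\sigma}\lesssim(\log x)/y$, so by \eqref{upper} each of these primes divides a proportion $O((\log x)/y)$ of $S(x,y)$. The exceptional proportion is therefore at most $\tau^{1-1/K}+o(1)$, and we let $\tau\to0$.

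\section{Correlation sequences in arithmetic progressions}\label{ap-sec}

The results of this section do not involve friable integers.

\subsection{A hierarchy of seminorms}

We need a form of PET induction that can be interrupted after each use of the Cauchy--Schwarz inequality.

\begin{lemma}[PET induction]\label{pet-lem}
There are an integer $k=k(s)\geq1$ and seminorms $[\cdot]_0,\dots,[\cdot]_k$ on finitely supported functions $\phi\colon\Z\to\C$ such that
\begin{itemize}
\item[(i)] $[\phi]_0=|\sum_n\phi(n)|$, and $[\phi]_j\leq\|\phi\|_{\ell^1}$ for all $j$;
\item[(ii)] $[\phi]_j^2\leq\sum_h[\Delta_h\phi]_{j-1}$ for $1\leq j\leq k$;
\item[(iii)] $|\sum_n\phi(n)D(n)|\leq[\phi]_k$ for all $D\in\Cs$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathbf g$ be a finite tuple in $\G_0$, and let $g_*\in\G_0$. For $h\in\Z$, let $\mathbf g_h$ be the tuple formed by the sequences $g_*^{-1}g(\cdot+h)$ and $g_*^{-1}g$, where $g$ runs over the entries of $\mathbf g$ other than the identity sequence. We say that $\mathbf g$ has \emph{depth} $0$ if it has no such entries. We say that it has depth at most $j$ if $g_*$ can be chosen so that every $\mathbf g_h$ has depth at most $j-1$. Define
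$$ [\phi]_j\coloneqq\sup\Big\|\sum_n\phi(n)\prod_ig_i(n)f_i\Big\|_{L^2(X)}, $$
the supremum being over all systems with a filtration of degree $s$, all tuples $(g_i)$ of depth at most $j$, and all $\|f_i\|_\infty\leq1$. Part (i) is clear.

For (ii), note that factors with $g_i=1$ do not depend on $n$ and may be discarded. The square of the remaining norm is
$$ \sum_h\sum_n\Delta_h\phi(n)\int_X\prod_ig_i(n+h)f_i\cdot g_i(n)\overline{f_i}\,d\mu . $$
We apply $g_*(n)^{-1}$ to the integrand, move the sum over $n$ inside the integral, and bound the integral by the $L^2$ norm. This gives (ii).

For (iii), it suffices to bound the depth of a tuple in terms of $s$ and its length $\ell$. The \emph{level} of $g\neq1$ is the largest $j$ with $g\in\G_j$. The \emph{type} of $\mathbf g$ is $(a_0,\dots,a_s)$, where $a_j$ is the number of classes modulo $\G_{j+1}$ represented by the entries of level $j$. If the type is non-zero, let $g_*$ be an entry of the largest level that occurs, say $j$. By \eqref{shift} and normality, passing to $\mathbf g_h$ does not change the classes of level less than $j$. The classes of level $j$ are multiplied by $g_*^{-1}$, and exactly one of them becomes trivial. So $\mathbf g_h$ has lexicographically smaller type than $\mathbf g$. It also has length at most $2\ell$, so its type lies in a finite set depending only on $s$ and $\ell$. Induction on the type, for all $\ell$ at once, now bounds the depth in terms of the type and $\ell$. Only finitely many types occur for each $\ell$, and the lemma follows.
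\end{proof}

From now on we fix this $k$ and put
$$\eta\coloneqq2^{-k-1}.$$

\subsection{Pairwise coprime moduli}

For real $N\geq1$ and an integer $q\in[N]$, define
$$ \disc(D;q,N)\coloneqq\max_{I,a}\frac1N\Big|\sum_{n\in I}(q\ind{n\equiv a\ (q)}-1)D(n)\Big|, $$
where $I$ runs over subintervals of $[N]$ and $a$ over residue classes modulo $q$. Let $\disc_0(D;q,N)$ be the same quantity with $a$ restricted to $0$. Both are $O(1)$, and both vanish for $q=1$.

\begin{proposition}[Coprime moduli]\label{coprime-prop}
Let $D\in\Cs$ and $0<\delta\leq1$. If $q_1,\dots,q_M\leq N^\eta$ are pairwise coprime and $\disc(D;q_i,N)>\delta$ for all $i$, then $M\lesssim\delta^{-1/\eta}$.
\end{proposition}

\begin{proof}
Call $\phi$ an \emph{atom of modulus $q$} if $\phi=N^{-1}\ind I\psi$, where $I\subset[N]$ is an interval, $\psi$ is $q$-periodic with mean zero, and $|\psi|$ has mean at most $1$. For $q\leq N$, such an atom satisfies $\|\phi\|_{\ell^1}\leq2$ and $|\sum_n\phi(n)|\leq q/N$.

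Let $b_j(M,Q)$ be the supremum of $[\E_{i\in[M]}\phi_i]_j$ over atoms $\phi_1,\dots,\phi_M$ whose moduli are pairwise coprime and at most $Q$. We claim that
\begin{equation}\label{bj}
 b_j(M,Q)\lesssim\Big(\frac1M+\frac{Q^{2^j}}N\Big)^{2^{-j}}\qquad\text{if } 0\leq j\leq k,\quad 1\leq Q^{2^j}\leq N .
\end{equation}
This is clear if $j=0$ or $M=1$. Otherwise, put $\phi\coloneqq\E_i\phi_i$ and expand
$$ \Delta_h\phi=\E_{i,i'\in[M]}\,\phi_i(\cdot+h)\overline{\phi_{i'}} . $$
This vanishes for all but at most $2N$ values of $h$. By Lemma \ref{pet-lem}(i), the terms with $i=i'$ contribute at most $4/M$ to $\sum_h[\Delta_h\phi]_{j-1}$.

If $i\neq i'$, then by the Chinese remainder theorem $N\phi_i(\cdot+h)\overline{\phi_{i'}}$ is an atom whose modulus is the product of the two moduli. Disjoint pairs $(i,i')$ give coprime moduli. The mean over all pairs $i\neq i'$ is the average, over permutations $\pi$ of $[M]$, of the mean over the $\lfloor M/2\rfloor$ disjoint pairs $(\pi(2t-1),\pi(2t))$. Hence Lemma \ref{pet-lem}(ii) gives
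$$ b_j(M,Q)^2\leq\frac4M+2\,b_{j-1}(\lfloor M/2\rfloor,Q^2), $$
and \eqref{bj} follows by induction on $j$.

Under the hypothesis of the proposition there are atoms
$$\phi_i=\frac{\zeta_i}{2N}\ind{I_i}(q_i\ind{n\equiv a_i\ (q_i)}-1),\qquad|\zeta_i|=1,$$
with $\sum_n\phi_i(n)D(n)>\delta/2$. Take $Q=N^\eta$. The $q_i$ exceed $1$, so they are distinct and $M\leq Q$. Thus $Q^{2^k}/N=N^{-1/2}\leq1/M$. Lemma \ref{pet-lem}(iii) and \eqref{bj} now give $\delta\lesssim M^{-2\eta}$, which suffices.
\end{proof}

In particular, uniformly in $D\in\Cs$ and in $N\geq Q^{1/\eta}$,
\begin{equation}\label{small-primes}
 \E_{p\sim Q}\disc(D;p,N)\longrightarrow0\qquad\text{as } Q\to\infty .
\end{equation}
To use Proposition \ref{coprime-prop} for moduli with many prime factors, we need a combinatorial lemma.

\begin{lemma}[Families with few disjoint members]\label{pp-lem}
Let $T\geq2$, and let $\mathcal F$ be a family of non-empty subsets of a finite set, each of size at most $T$. Suppose that $\mathcal F$ does not have $M$ pairwise disjoint members. Then there is a family $\mathcal U$ of non-empty subsets such that every member of $\mathcal F$ contains a member of $\mathcal U$, and
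$$ \sum_{U\in\mathcal U}(C_0M\log T)^{-|U|}\leq\tfrac12, $$
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume that $\mathcal F$ is non-empty. Let $\lambda_c$ be the density at which a binomial random subset contains a member of $\mathcal F$ with probability $1/2$. The Park--Pham theorem \cite[Theorem 1.1]{pp} provides a covering family $\mathcal U$ with $\sum_U\lambda^{|U|}\leq1/2$ for $\lambda=\lambda_c/(C\log T)$, where $C$ is absolute. This inequality excludes $U=\emptyset$.

To bound $\lambda_c$ we use the random colouring argument familiar from \cite{alwz}. Colour the ground set independently with $2M$ equally likely colours. Fewer than $M$ colour classes can contain a member of $\mathcal F$. So a given class does so with probability less than $1/2$, and $\lambda_c>1/(2M)$.
\end{proof}

\subsection{Large prime moduli}

We first record the consequence of the Gowers uniformity of the primes that we need.

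\begin{lemma}[Replacing a prime by its Cram\'er model]\label{prime-lem}
There is a function $\xi(w)$, tending to $0$ as $w\to\infty$, such that
$$ \Big|\varphi(W)\sum_{\substack{p\in I\\ p\equiv b\ (W)}}D(p)\log p-W\sum_{\substack{n\in I\\ n\equiv b\ (W)}}D(n)\Big|\leq\xi(w)Y $$
whenever $Y$ is large in terms of $s$ and $w$, $I\subset[Y]$ is an interval, $(b,W)=1$ and $D\in\Cs$.
\end{lemma}

\begin{proof}
Let $\Lambda'(n)$ be $\log n$ if $n$ is prime and $0$ otherwise. By \cite[Theorem 7.2]{gt-linear}, which is unconditional by \cite{gt-mobius,gtz}, we have
$$ \lim_{w\to\infty}\limsup_{N\to\infty}\max_{\substack{b\in[W]\\(b,W)=1}}\Big\|\frac{\varphi(W)}W\Lambda'(W\cdot+b)-1\Big\|_{U^{k+1}[N]}=0 . $$
(The theorem is stated for any $w=w(N)$ that tends to infinity slowly enough; this form follows by a diagonal argument.) By Lemma \ref{pet-lem} and the Cauchy--Schwarz inequality,
$$\Big|\sum_{n\in[N]}\phi(n)D(n)\Big|\lesssim N\|\phi\|_{U^{k+1}[N]}$$
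for every $\phi$. Applying this to $D(W\cdot+b)$ proves the lemma for $I=[Y']$ with $\sqrt Y\leq Y'\leq Y$. The case $Y'<\sqrt Y$ is trivial, and any interval is a difference of two initial ones.
\end{proof}

\begin{proposition}[Large prime moduli]\label{large-prop}
Fix $0<\theta<1$. Then $\E_{p\leq P}\disc_0(D;p,N)\to0$ as $P\to\infty$, uniformly in $D\in\Cs$ and in $N$ with $P\leq N^{1-\theta}$.
\end{proposition}

\begin{proof}
By dyadic decomposition we may average over $p\sim P$. It is enough to treat initial intervals $I=[t]$. For any fixed $J$, rounding $t$ to a multiple of $N/J$ costs $O(1/J+P/N)$. So it is enough to treat each such multiple separately. After renaming it $N$ and halving $\theta$, our task is to prove that $\E_{p\sim P}|R(p)|^2\to0$, where
$$ R(q)\coloneqq\frac1N\sum_{n\in[N]}(q\ind{q\mid n}-1)D(n),\qquad|R(q)|\leq2 . $$

The point is that $R$ is itself built from correlation sequences. Say that a function has \emph{mass} at most $B$ if it is a finite sum $\sum_ic_i\ind{I_i}D_i$, with intervals $I_i$, sequences $D_i\in\Cs$, and $\sum_i|c_i|\leq B$. For $q\sim P$ we have
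$$ R(q)=\frac1N\sum_{i\in[P]}\ \sum_{j\in[2N/P]}\ind{i\leq q\leq N/j}D(jq)-\frac1N\sum_{n\in[N]}D(n). $$
So $R(q)\ind{q\sim P}$ has mass at most $3$, and $|R(q)|^2\ind{q\sim P}$ has mass at most $9$.

Fix a large $w$. For the rest of this proof, $o(1)$ refers to $P\to\infty$ with $w$ fixed. Put
$$ \Lambda_w(q)\coloneqq\frac W{\varphi(W)}\ind{(q,W)=1},\qquad\Phi(P)\coloneqq\frac2P\sum_{q\sim P}\Lambda_w(q)|R(q)|^2 . $$
Lemma \ref{prime-lem}, averaged over $b$, and the prime number theorem give
\begin{equation}\label{to-phi}
 \E_{p\sim P}|R(p)|^2\leq\Phi(P)+18\xi(w)+o(1).
\end{equation}

Next we shorten $P$. Suppose that $N^\eta<P\leq N^{1-\theta}$, and let $Q\coloneqq N^{\theta\eta^2/2}$. Expanding $\Lambda_w$ in additive characters, we see that $\Lambda_w|R|^2\ind{q\sim P}$ has mass at most $9W$. Since $Q\leq P^\eta$, we may apply \eqref{small-primes} at length $P$ to get
$$ \Phi(P)=\E_{p\sim Q}\frac{2p}P\sum_{q\sim P/p}\Lambda_w(q)|R(pq)|^2+o(1). $$
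For each $q\leq P$ we have
$$|R(pq)-R(q)|\leq\disc(D(q\,\cdot);p,N/q),\qquad Q\leq(N/q)^\eta .$$
The weight on $q$ in the preceding sum is $O_w(\frac QP\ind{q\leq2P/Q})$, a bound independent of $p$. So a second use of \eqref{small-primes} lets us replace $R(pq)$ by $R(q)$, and
$$ \Phi(P)\leq\max_{p\sim Q}\Phi(P/p)+o(1). $$
After $O_\theta(1)$ such steps we arrive at a length in $[N^{\eta/2},N^\eta]$.

It remains to bound $\Phi(P)$ when $P\leq N^\eta$ and $P\to\infty$. Let $q$ be uniform among the integers $q\sim P$ coprime to $W$. A fixed prime $p>w$ divides $q$ with probability $1/p+o(1)$, and this probability is $O_w(1/p)$ for all $p$. Thus $M$ independent copies of $q$ are pairwise coprime outside an event of probability $O(M^2/w)+o(1)$. Applying Proposition \ref{coprime-prop} to these copies and taking expectations, we find that
$$ \P(|R(q)|>\delta)\lesssim\frac{\delta^{-1/\eta}}M+\frac{M^2}w+o(1). $$
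The choices $M=\lceil w^{1/3}\rceil$ and $\delta=w^{-\eta/6}$ give $\Phi(P)\lesssim w^{-\eta/3}+o(1)$. We insert this in \eqref{to-phi} and let $w\to\infty$.
\end{proof}

\section{Proof of the comparison theorem}\label{comparison-sec}

Let $s,\beta,w,x,y,r,D$ be as in Theorem \ref{comparison}, and write
$$\cS\coloneqq S_w(x,y),\qquad u\coloneqq\frac{\log x}{\log y}.$$
We also use an auxiliary parameter $0<\gamma\leq1/2$, which is sent to $0$ after $x\to\infty$. In this section $o(1)$ refers to $x\to\infty$ with $w$ and $\gamma$ fixed, and is uniform in $y$, $r$ and $D$. Note that $y\geq\log x$, and that every divisor of an element of $\cS$ lies in $\cS$.

\subsection{Anatomy of a friable integer}

By \eqref{upper} and \eqref{sifted}, for $x$ large and all real $d\geq1$,
\begin{equation}\label{growth}
 |\{n\in\cS\colon n\leq x/d\}|\leq\min(C_wd^{-\sigma},2d^{-\beta})\,|\cS| .
\end{equation}
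Indeed, the first bound implies the second for $d\geq d_0(w)$, since $\sigma\geq3\beta/2$. For $d\leq d_0(w)$ the second bound follows from \eqref{sifted}, which is uniform on that range by monotonicity. Summing the second bound dyadically gives
\begin{equation}\label{tail}
 \sum_{\substack{n\in\cS\\ n\leq x/v}}(x/n)^{2\beta/3}\lesssim v^{-\beta/3}|\cS|\qquad(v\geq1),
\end{equation}
with a constant that does not depend on $w$.

Call a prime \emph{large} if it exceeds $y^\gamma$. Let $n^\sharp$ be the product of the distinct large primes dividing $n$.

\begin{lemma}\label{anatomy}
For $x$ sufficiently large, $\E_{n\in\cS}\log(x/n^\sharp)\lesssim_w\gamma\log x$.
\end{lemma}

\begin{proof}
By \eqref{growth}, the mean of $\log(x/n)$ is $O(1)$, and a prime power $p^\nu$ divides a proportion $O_w(p^{-\nu\sigma})$ of $\cS$. Hence, by \eqref{saddle},
\begin{align*}
 \E_{n\in\cS}\log(n/n^\sharp)&\lesssim_w\sum_{p\leq y^\gamma}\frac{\log p}{p^\sigma-1}+\sum_{y^\gamma<p\leq y}\frac{\log p}{p^\sigma(p^\sigma-1)}\\
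 &\lesssim\sum_{p\leq y^\gamma}\frac{\log p}{p^\sigma}+y^{-\gamma\sigma}\log x .
\end{align*}
If $\sigma\geq1$, the last sum is $O(\gamma\log y)$ by Mertens's theorem. If $\sigma<1$, it is at most
$$ y^{(1-\sigma)/2}\sum_{p\leq y^\gamma}\frac{\log p}p\lesssim\gamma\,y^{(1-\sigma)/2}\sum_{\sqrt y<p\leq y}\frac{\log p}p\leq\gamma\sum_{p\leq y}\frac{\log p}{p^\sigma}\leq\gamma\log x . $$
In both cases the lemma follows.
\end{proof}

Choose a random pair $(n,p_0)$, with $n\in\cS$ and $p_0$ a prime dividing $n$, with probability proportional to $\log p_0$. We have $\log n^\sharp\leq\sum_{p\mid n}\log p\leq\log x$. As $\gamma$ is arbitrary in Lemma \ref{anatomy}, the normalizing constant is $(1+o(1))|\cS|\log x$. This has the following consequences.
\begin{itemize}
\item[(a)] The law of $n$ is within $o(1)$ of the uniform law on $\cS$ in total variation.
\item[(b)] Each pair has probability at most $2/(u|\cS|)$.
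\item[(c)] The event
$$\mathcal T\coloneqq\{p_0>y^\gamma\text{ and } n^\sharp\geq x^{1-\eta/4}\}$$
has probability $1-O_w(\gamma)$, by Lemma \ref{anatomy} and Markov's inequality. In particular, $p_0\to\infty$ in probability.
\end{itemize}

\subsection{Merging the prime factors}

For $m,m'\in\cS$ and $0<t\leq x$, define
$$ H_m(t)\coloneqq\frac{Wm}x\sum_{\substack{1\leq j\leq t,\ m\mid j\\ j\equiv r\ (W)}}D(j),\qquad\rho(m,m')\coloneqq\sup_{t\leq x}|H_m(t)-H_{m'}(t)| . $$
The function $\rho$ obeys the triangle inequality. Put $c\coloneqq\beta\eta/8$. The main step of the proof is the following.

\begin{proposition}[Merging]\label{merge-prop}
With probability $1-O(w^{-c})-o(1)$, one has $\rho(n/p_0,1)\lesssim w^{-c}$.
\end{proposition}

We first combine Proposition \ref{coprime-prop} with Lemma \ref{pp-lem}.

\begin{lemma}[Exceptional divisors]\label{cover-lem}
Let $v\geq w$, and let $m\in\cS$ satisfy $x/m\geq W^2$. There is a set $\cD(m,v)$ of squarefree integers exceeding $v$, with
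\begin{equation}\label{few}
 |\{d\in\cD(m,v)\colon d\leq Z\}|\leq Z^{\beta/2}\qquad(Z\geq1),
\end{equation}
that has the following property. Suppose that $q\leq(x/m)^{\eta/2}$, that $\omega(q)\leq\exp(v^c)$, and that all prime factors of $q$ lie in $(v,y]$. If $\rho(mq,m)>v^{-c}$, then $q$ has a divisor in $\cD(m,v)$.
\end{lemma}

\begin{proof}
Choose $-W<b\leq0$ with $mb\equiv r\ (W)$. Put $N\coloneqq2x/(mW)$, so that $N\geq(x/m)^{1/2}$. The integers in the sum $H_m(t)$ have the form $m(Wi+b)$, with $i$ in a subinterval of $[N]$. Since $(q,W)=1$, divisibility by $mq$ restricts $i$ to one class modulo $q$. Therefore
$$ \rho(mq,m)\leq2\disc\big(D(m(W\cdot+b));q,N\big),\qquad q\leq N^\eta . $$
By Proposition \ref{coprime-prop}, any pairwise coprime collection of the $q$ in question has $O(v^{c/\eta})$ members. Apply Lemma \ref{pp-lem} to their sets of prime factors, with $T=\exp(v^c)$ and with the primes in $(v,y]$ as the ground set. As $w$ is large,
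$$C_0M\log T=O(v^{c/\eta+c})\quad\text{is at most}\quad v^{\beta/2}.$$
Let $\cD(m,v)$ consist of the products $\prod_{p\in U}p$ with $U\in\mathcal U$. Then
$$\sum_{d\in\cD(m,v)}d^{-\beta/2}\leq\sum_{U\in\mathcal U}v^{-\beta|U|/2}\leq\tfrac12,$$
which implies \eqref{few}.
\end{proof}

We fix one choice of $\cD(m,v)$ for each such $m$ and $v$, and take it to be empty when $x/m<W^2$.

\begin{proof}[Proof of Proposition \ref{merge-prop}]
We work on the event $\mathcal T$, and remove the prime factors of $n/p_0$ in three stages.

\medskip
\textbf{Stage 1: boundedly many large primes.} Let $L\coloneqq\lceil2/(\eta\gamma)\rceil$. Let $R$ be the number of distinct large primes dividing $n/p_0$, and put $J\coloneqq\min(R,L)$. Draw $p_1,\dots,p_J$ from these $R$ primes uniformly and without replacement, and set
$$m_j\coloneqq n/(p_0p_1\cdots p_j)\qquad(0\leq j\leq J).$$
Since $x^{1/2}\leq n^\sharp\leq y^{R+1}$, we have $R\geq u/4$ whenever $R\geq1$. By (b), for each $0\leq j\leq L$,
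\begin{equation}\label{atom-prob}
 \P\big(\mathcal T\text{ holds, } J\geq j,\text{ and }(n,p_0,\dots,p_j)\text{ takes a given value}\big)\lesssim_\gamma\frac1{u^{j+1}|\cS|}.
\end{equation}
In the other direction, every element of $\cS$ has $O_\gamma(u)$ prime factors exceeding $y^\gamma/2$.

Fix $1\leq j\leq L$. We claim that the event $\rho(m_{j-1},m_j)>w^{-c}/L$ has probability $o(1)$. To count the tuples for which it occurs, fix $m=m_j$ and $p_0,\dots,p_{j-1}$. Then $p_j$ lies in $(y^\gamma,P]$, where
$$ P\coloneqq\min\Big(y,\frac x{mp_0\cdots p_{j-1}}\Big). $$
We may assume that $P>y^\gamma$. Also $x/m\geq p_0P\geq P^{1+\gamma}$. Detecting the class $r$ modulo $W$ by additive characters, we have
$$ \rho(mp,m)\leq\sum_{a\in[W]}\disc_0(D_a;p,x/m),\qquad D_a(i)\coloneqq e(ami/W)D(mi), $$
and $D_a\in\Cs$. By Proposition \ref{large-prop}, the number of offending $p_j$ is $o(1)$ times the number of primes $p\sim P$. Each such $p$ gives an element $mp_0\cdots p_{j-1}p$ of $\cS$ together with a list of $j+1$ of its prime factors, all exceeding $y^\gamma/2$. There are $O_\gamma(u^{j+1}|\cS|)$ such objects in total. So there are $o(u^{j+1}|\cS|)$ offending tuples, and the claim follows from \eqref{atom-prob}.

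Thus, outside an event of probability $o(1)$,
\begin{equation}\label{stage1}
 \rho(n/p_0,m_J)\leq w^{-c}.
\end{equation}
The purpose of this stage was to ensure that
\begin{equation}\label{room}
 p^{2/\eta}\leq n/m_J\qquad\text{for every prime } p\mid m_J .
\end{equation}
If $J=L$, this holds because $n/m_J\geq y^{\gamma L}\geq y^{2/\eta}$. If $J<L$, then every large prime factor of $n$ occurs among $p_0,\dots,p_J$. In that case $n/m_J\geq n^\sharp\geq x^{1/2}$ and $m_J\leq x^{\eta/4}$, so \eqref{room} holds again.

\medskip
\textbf{Stage 2: the bulk of the primes.} Let $z\coloneqq\exp(\sqrt{\log\log x})$. For large $x$ we have $w<z<y^\gamma$, and $z$ exceeds any fixed power of $\log\log x$. For an integer $m$, list its prime factors greater than $z$ in non-increasing order, with multiplicity. Let $m^{(t)}$ be the result of dividing $m$ by the first $t$ of them, or by all of them if there are fewer than $t$.

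Define $t_0\coloneqq0$ and $t_{i+1}\coloneqq t_i+1+\lfloor\eta t_i/2\rfloor$. Let $I$ be the first index with $t_I\geq\log x/\log2$, so that $I\lesssim\log\log x$. Put
$$ a_i\coloneqq m_J^{(t_i)},\qquad q_i\coloneqq a_i/a_{i+1}. $$
Suppose that $q_i>1$, and let $p$ be its largest prime factor. By \eqref{room} and the ordering, $n/a_i\geq p^{2/\eta+t_i}$. Hence
$$ q_i\leq p^{1+\eta t_i/2}\leq(n/a_i)^{\eta/2}\leq(x/a_{i+1})^{\eta/2}. $$
Moreover $x/a_{i+1}\geq p_0\geq W^2$ and $\omega(q_i)\leq\exp(z^c)$. So Lemma \ref{cover-lem} applies with $m=a_{i+1}$ and $v=z$.

Call $(n,p_0,\dots,p_J)$ \emph{bad} if $\rho(a_i,a_{i+1})>z^{-c}$ for some $i<I$. In that case $q_i$ has a divisor $d\in\cD(a_{i+1},z)$. Put $n'\coloneqq n/d$. Then $n'\in\cS$, $z<d\leq x/n'$, and $p_0\cdots p_J$ divides $n'$. As $d$ is squarefree and consists of primes removed in forming $a_{i+1}$, we have
\begin{equation}\label{decode}
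 a_{i+1}=\Big(\frac{n'}{p_0\cdots p_J}\Big)^{(t_{i+1}-\omega(d))}.
\end{equation}

For fixed $J$, we can therefore specify a bad tuple as follows. First choose $n'\in\cS$ with $n'\leq x/z$. Then choose $p_0,\dots,p_J$ in $O_\gamma(u^{J+1})$ ways, the index $i$ in $I$ ways, and the value of $\omega(d)$ in $O(\log(x/n'))$ ways. These data determine $a_{i+1}$ by \eqref{decode}. By \eqref{few}, at most $(x/n')^{\beta/2}$ choices remain for $d$, and then $n=n'd$. By \eqref{tail}, the number of bad tuples is
$$ \lesssim_\gamma u^{J+1}I\sum_{\substack{n'\in\cS\\ n'\leq x/z}}(x/n')^{\beta/2}\log(x/n')\lesssim u^{J+1}Iz^{-\beta/3}|\cS| . $$
We apply \eqref{atom-prob} and sum over $0\leq J\leq L$. The bad tuples then have total probability $O_\gamma(Iz^{-\beta/3})=o(1)$. For the other tuples,
\begin{equation}\label{stage2}
 \rho(m_J,a_I)\leq Iz^{-c}=o(1).
\end{equation}

\medskip
\textbf{Stage 3: the small primes.} Write $n_v$ for the largest $v$-friable divisor of $n$. Then $n_w=1$ and $a_I=n_z\leq n/n^\sharp\leq x^{\eta/4}$.

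Let $v=w^{2^i}<z$ for some $i\geq0$, and put $v'\coloneqq\min(v^2,z)$ and $q\coloneqq n_{v'}/n_v$. We have $x/n_v\geq x^{1/2}$, so $q\leq(x/n_v)^{\eta/2}$. Also $\omega(q)\leq v^2\leq\exp(v^c)$, as $w$ is large. If $\rho(n_{v'},n_v)>v^{-c}$, then Lemma \ref{cover-lem} gives $n=n'd$ with $d\in\cD(n_v,v)$ dividing $q$. The prime factors of $d$ exceed $v$, so $n_v=n'_v$ is determined by $n'$. By \eqref{few} and \eqref{tail}, the number of such $n$ is at most
$$ \sum_{\substack{n'\in\cS\\ n'\leq x/v}}(x/n')^{\beta/2}\lesssim v^{-\beta/3}|\cS| . $$
We sum over $v$ and use (a). Outside an event of probability $O(w^{-\beta/3})+o(1)$, we get
\begin{equation}\label{stage3}
 \rho(n_z,1)\leq\sum_{i\geq0}w^{-c2^i}\lesssim w^{-c}.
\end{equation}

\medskip
By \eqref{stage1}, \eqref{stage2}, \eqref{stage3} and (c), we have $\rho(n/p_0,1)\lesssim w^{-c}$ with probability $1-O(w^{-c})-O_w(\gamma)-o(1)$. The constants multiplying $w^{-c}$ do not depend on $\gamma$, and neither does the law of $(n,p_0)$. Letting $\gamma\to0$ completes the proof.
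\end{proof}

\subsection{Conclusion}

Let $\Sigma$ be the first term in Theorem \ref{comparison}. By (a),
$$\Sigma=\varphi(W)\,\E\big[\ind{n\equiv r\ (W)}D(n)\big]+o(1).$$
Define the random variables
$$ m\coloneqq n/p_0,\qquad Y\coloneqq\min(y,x/m),\qquad t\coloneqq mY, $$
so that $n\leq t\leq x$. Conditionally on $m$, the prime $p_0$ ranges over all primes in $(w,Y]$, with probability proportional to $\log p_0$. Since $Y\geq p_0$, we have $Y\to\infty$ in probability. Lemma \ref{prime-lem}, applied to $D(m\,\cdot)$, and the prime number theorem therefore give
$$ \Sigma=\E\Big[\frac WY\sum_{\substack{b\in[Y]\\ mb\equiv r\ (W)}}D(mb)\Big]+O(\xi(w))+o(1)=\E\Big[\frac xtH_m(t)\Big]+O(\xi(w))+o(1). $$

The quantities $\frac xt|H_m(t)|$ and $\frac xt|H_1(t)|$ are both at most $1+W/Y$. By (a) and \eqref{growth}, the event $t<w^{-c/2}x$ has probability $O(w^{-c\beta/2})+o(1)$. Hence Proposition \ref{merge-prop} yields
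\begin{equation}\label{almost}
 \Sigma=\E\Big[\frac xtH_1(t)\Big]+O(\xi(w)+w^{-c\beta/2})+o(1).
\end{equation}

It remains to identify the main term. It equals
$$ \frac Wx\sum_{\substack{j\in[x]\\ j\equiv r\ (W)}}\psi(j/x)D(j),\qquad\psi(\tau)\coloneqq\E\Big[\frac xt\ind{\tau x\leq t}\Big]. $$
For fixed $0<\tau\leq1$, we have
$$ \int_0^\tau\psi=\E\min(1,\tau x/t)=\P(n\leq\tau x)+o(1)=\tau^\alpha+o(1). $$
Here the second equality is the prime number theorem, applied conditionally on $m$, and the third follows from (a) and \eqref{sifted}. The function $\psi$ is non-increasing. Comparing it with difference quotients of its integral shows that $\psi(\tau)=\alpha\tau^{\alpha-1}+o(1)$, uniformly on $[\tau_0,1-\tau_0]$ for any fixed $0<\tau_0<1/2$. By monotonicity again, the two end intervals contribute $O(\tau_0^{2\beta})+o(1)$ to
$$ \frac1x\sum_{j\in[x]}\big|\psi(j/x)-\alpha(j/x)^{\alpha-1}\big| . $$
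As $\tau_0$ is arbitrary, this sum is $o(1)$. Together with \eqref{almost}, this proves Theorem \ref{comparison} with $\kappa(w)=O(\xi(w)+w^{-c\beta/2})$. \qed

\section{Remarks}

\subsection{Failure of Gowers uniformity}\label{gowers-remark}

Let $S\subset[N]$ have $N^{1-1/K+o(1)}$ elements, and put $\nu\coloneqq\frac N{|S|}\ind S$. The term $h_1=\dots=h_k=0$ in \eqref{gowers} shows that
$$ \|\nu\|_{U^{k+1}[N]}^{2^{k+1}}\geq N^{2^{k+1}/K-k-2+o(1)} . $$
This is unbounded once $2^{k+1}>K(k+2)$, and restricting to a progression of fixed modulus does not help. Theorem \ref{comparison} therefore cannot be strengthened to an estimate in Gowers norms. The proof of Proposition \ref{coprime-prop} avoids such diagonal terms by discarding them in $\ell^1$ after each squaring, before they can be squared again.

\subsection{Progressions in cyclic groups}

Since Theorem \ref{comparison} is uniform over systems, it also has finitary consequences. Fix $\eps>0$ and $\ell$. Let $N$ be a large prime, and put $x=N^2$ and $y=(\log x)^{1+\eps}$. Then, uniformly over $f_0,\dots,f_\ell\colon\Z/N\Z\to\C$ bounded by $1$,
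$$ \E_{n\in S(x,y)}\E_{v\in\Z/N\Z}\prod_{i=0}^\ell f_i(v+in)=\E_{n,v\in\Z/N\Z}\prod_{i=0}^\ell f_i(v+in)+o(1). $$
To see this, factor $n=an'$ as in the proof of Theorem \ref{main-thm}(i). For fixed $a$ and $w$, the integers $aj$ with $j\equiv r\ (W)$ run periodically through all classes modulo $N$, so every model average equals the right-hand side. Thus an explicit set of at most $N^{2\eps}$ common differences counts progressions of each fixed length correctly.

\subsection{Pointwise convergence}

We have not proved almost everywhere convergence of $\Avg_{S(x,y)}$. Theorem \ref{comparison} concerns one scale at a time, and its error term is not summable over lacunary scales. A pointwise theorem by this route would need maximal versions of Propositions \ref{coprime-prop} and \ref{large-prop}.

\end{document}
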